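\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newenvironment{proof}[1][Proof]{\noindent{\it #1:\/}}{\hfill$\Box$\vskip 0.08in}
\numberwithin{equation}{section}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Sp}{\mathcal{S}}
\newcommand{\br}[1]{\langle #1\rangle}

\begin{document}

\begin{center}
{\LARGE Infinitely many 4-move classes of links\\[4pt] with four components}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{18pt}

\centerline{Abstract}
{\footnotesize
The fourth Burnside group takes only finitely many values on links with a given number of components. We prove that the number of 4-move classes is nevertheless infinite as soon as there are four components. Suppose that at least four components of a link $L$ each have odd linking number with the rest of $L$. Then the links with at most $n$ crossings which are link-homotopic to $L$ and have the same fourth Burnside group fall into exponentially many 4-move classes. The invariant that separates them is the derivative of the Jones polynomial at $t=i$. We also show that Nakanishi's 4-move conjecture can hold only at exponential cost: an explicit alternating knot with $4k$ crossings cannot be untied in fewer than about $2.15^k/4$ moves.}
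\ \\ \ \\
Burnside asked in 1902 whether a finitely generated group of finite exponent is finite, and Sanov proved in 1940 that this is so for exponent 4 \cite{San}. D\k{a}bkowski and Przytycki brought this theory into the study of local moves on links \cite{D-P}. They attached to a link $L$ a finite group $B_L(4)$ of exponent 4, showed that 4-moves preserve it, and used it to find two link-homotopic links which are not 4-move equivalent. Their work leaves room for the hope that links modulo 4-moves behave like groups of exponent 4, so that a finite amount of data would classify the links with a given number of components.

We show that this is not the case. The value of the Jones polynomial at $t=i$ is preserved, up to sign, by 4-moves \cite{Pr-1}, but its modulus is determined by linking numbers. Our starting point is that on a large class of links this value vanishes and the first derivative becomes an invariant. The derivative sees an infinite reflection group inside the Burau representation, which the value itself does not see.

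\section{Open problems}\label{s1}

\begin{definition}\label{1.1}
A {\it 4-move} inserts or deletes four consecutive half-twists in two parallel strands of a link. We write $d_4(L,L^*)$ for the least number of 4-moves leading from $L$ to $L^*$, and $d_4(L,L^*)=\infty$ if there is no such sequence. A component $K$ of $L$ is {\it odd} if $\lk(K,L-K)$ is odd.
\end{definition}

The number of odd components is even. A 4-move preserves the components and their linking numbers modulo 2. We consider four problems. The first two are classical \cite[Problem 1.59]{Kir}, and the other two are a weak and a quantitative form of them.

\begin{enumerate}
\item[(1)] Nakanishi's conjecture, 1979.\\
Any knot can be untied by 4-moves.
\item[(2)] Kawauchi's question, 1985.\\
Does each link-homotopy class lie in a single 4-move class?
\item[(3)] The finiteness question.\\
Do the links with $m$ components form finitely many 4-move classes? Is this true at least for the links with a given link-homotopy class and a given group $B_L(4)$?
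\item[(4)] The cost question.\\
Can a knot with $n$ crossings be untied by a number of 4-moves which is polynomial in $n$?
\end{enumerate}

Conjecture (1) holds up to 12 crossings \cite{DJKS}. Askitas has recently shown that 4-moves can make the Alexander polynomial of any knot trivial \cite{As}, and a welded version is studied in \cite{Gr}. Question (2) has a negative answer for three or more components \cite{D-P}, and it has been checked for small links of two components \cite{DJKS,Pr-2}. Further group-theoretic obstructions are developed in \cite{D-S,BHT}, and the distance $d_4$ for small knots is studied in \cite{K-T}. Coxeter proved that the braid group on four or more strands remains infinite when the fourth powers of its generators are killed \cite{Cox}. This does not decide (3), since a 4-move on a closed braid need not respect the braid structure. We know of no earlier answer to (3) or (4).

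We answer (3) in the negative for every $m\geq4$, and we answer (4) in the negative. Explicit examples are given in Section 2. The main result, Theorem \ref{3.1}, shows that finiteness fails in every link-homotopy class with at least four odd components, and fails at an exponential rate. We do not settle Conjecture (1), Question (2) for two components, or Question (3) for $m\leq 3$.

\begin{remark}\label{1.2}
The group $B_L(4)$ is the quotient of $\pi_1(M_L)$ by all fourth powers, where $M_L$ is the double branched cover of $L$. By Sanov's theorem it is a finite $2$-group. If $L$ has $m$ components then $H_1(M_L;\Z_2)=\Z_2^{m-1}$, so $B_L(4)$ is a quotient of the finite free Burnside group $B(m-1,4)$. Thus only finitely many groups occur for each $m$.
\end{remark}

We use the Kauffman bracket $\br{D}\in\Z[A^{\pm1}]$, equal to $1$ on the trivial diagram of the unknot; see \cite{Li}. On two strands, let $1$ be the identity tangle, $e$ the cup-cap tangle and $\sigma$ the half-twist. Then
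$$\sigma^{\pm1}=A^{\pm1}+A^{\mp1}e,\qquad e^2=\delta e,\qquad \delta=-A^2-A^{-2}.$$
The Jones polynomial is $V_L(t)=(-A^3)^{-w(D)}\br{D}$, where $t=A^{-4}$ and $w$ is the writhe. Evaluation at $t=i$ always means evaluation at
$$A=\zeta=\exp(-\pi i/8),\qquad\mbox{where }\delta=-\sqrt2 .$$
A prime denotes the derivative with respect to $t$ at this point.

\begin{theorem}[Murakami \cite{Mu}]\label{1.3}
Let $L$ have $m$ components. Then $V_L(i)=0$ if $L$ has an odd component, and $V_L(i)=\pm2^{(m-1)/2}$ otherwise.
\end{theorem}

\begin{definition}\label{1.4}
For a link $L$ with an odd component, put $J(L)=V_L'(i)^4$.
\end{definition}

Reversing a component multiplies $V_L$ by an integral power of $t$. Since $V_L(i)=0$, the number $J(L)$ does not depend on the orientation.

\begin{theorem}\label{1.5}
Let the oriented $m$-component links $L$ and $L^*$ differ by a 4-move.
\begin{enumerate}
\item[(1)] If some odd component does not take part in the move, then $V_{L^*}'(i)=\pm V_L'(i)$. In particular, $J$ is a 4-move invariant of links with at least four odd components.
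\item[(2)] In all cases, $\bigl|\,|V_{L^*}'(i)|-|V_L'(i)|\,\bigr|\leq 8\cdot2^{(m-1)/2}$.
\end{enumerate}
\end{theorem}

\begin{proof}
We may assume that a diagram of $L^*$ is obtained from a diagram $D$ of $L$ by replacing $1$ with $\sigma^4$. Let $D_\infty$ be obtained by putting $e$ there instead. We have
$$\sigma^4=A^4+A^2(1-t)(1+t^2)\,e,$$
and the writhe changes by $\pm4$. Therefore
\begin{equation}\label{e1}
V_{L^*}=t^aV_L\pm A^b(1-t)(1+t^2)\br{D_\infty},\qquad a\in\{2,-4\},\quad b\in\Z .
\end{equation}

The parity of a component is the parity of the number of crossings at which it passes over other components. So an odd component which avoids the move is also an odd component of $D_\infty$. By Theorem \ref{1.3}, both $V_L$ and $\br{D_\infty}$ then vanish at $t=i$, and the last term of (\ref{e1}) vanishes there to second order. This proves (1), because a move involves at most two components.

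In general $D_\infty$ has at most $m+1$ components. Differentiating (\ref{e1}) gives
$$|V_{L^*}'(i)-i^aV_L'(i)|\leq 4\cdot2^{(m-1)/2}+2\sqrt2\cdot2^{m/2}=8\cdot2^{(m-1)/2}.$$
\end{proof}

Twisting formulas such as (\ref{e1}), and their use in estimating the number of moves, are standard \cite{Pr-1,K-T}. The idea of passing to the first nonzero coefficient where a quantum invariant vanishes also occurs in other settings \cite{Ei,GPT}. What we add is the exact invariance in (1), and the fact that $V_L'(i)$ has exponential range.

\section{Reductions of weaving knots and links}\label{s2}

Let $\omega=\sigma_1\sigma_3\sigma_2^{-1}\sigma_4^{-1}$ in the braid group $B_5$. For $k\geq2$ not divisible by $5$, the closure $W_k$ of $\omega^k$ is an alternating knot with $4k$ crossings, known as a weaving knot. Let $L_k$ be the union of $W_k$ with three parallel, mutually unlinked copies of the braid axis. Define $\lambda=2.1537\ldots$ by
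$$\lambda+\lambda^{-1}=\tfrac12(3+\sqrt5),\qquad\lambda>1 .$$

\begin{theorem}\label{2.1}
\begin{enumerate}
\item[(1)] The 4-component links $L_k$ are all link-homotopic, and no two of them are 4-move equivalent.
\item[(2)] If $O$ is the unknot, then $d_4(W_k,O)\geq\frac14(\lambda^k-4k-2)$.
\end{enumerate}
\end{theorem}

We first recall some facts on the Temperley--Lieb algebra on five strands \cite{Jo,G-W,Li}. Its generators are $e_1,\dots,e_4$, and a diagram of a tangle $X$ with five upper and five lower ends defines an element of it, also written $X$. The algebra has standard representations $\rho_1,\rho_3,\rho_5$, of ranks $5,4,1$. The representation $\rho_j$ acts on crossingless half-diagrams with $j$ through strands, and terms with fewer through strands are set to zero. As a left module, the algebra has a filtration whose quotients are standard representations. We have $\rho_5(e_j)=0$. The representation $\rho_3$ is a rescaled reduced Burau representation. It has a basis $v_1,\dots,v_4$ with
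$$e_jv_j=\delta v_j,\qquad e_jv_{j\pm1}=v_j,\qquad e_jv_l=0\quad(|j-l|>1).$$
Put $s=t+t^{-1}=\delta^2-2$, so that $s=0$ and $s'=2$ at $t=i$. Jones' formula for the closure $\widehat X$ reads
\begin{equation}\label{e2}
\br{\widehat X}=\tr\rho_1(X)+s\tr\rho_3(X)+(s^2-1)\rho_5(X).
\end{equation}
(Both sides are traces, and they agree on $1$, $e_1$ and $e_1e_3$.) Finally, a ring encircling all strands acts on half-diagrams with $j$ through strands as the scalar
\begin{equation}\label{e3}
-(A^{2j+2}+A^{-2j-2}).
\end{equation}

\begin{proof}[Proof of Theorem \ref{2.1}]
In $\rho_3$ we have $e_1e_3=e_2e_4=0$. Hence $\omega$ acts as
$$\bigl(1+A^{-2}(e_1+e_3)\bigr)\bigl(1+A^2(e_2+e_4)\bigr).$$
Let $\mu=\frac12(\sqrt5\pm1)$ be a positive eigenvalue of the adjacency matrix of the path $v_1,v_2,v_3,v_4$. Write its eigenvector as $f+g$, with $f$ in the span of $v_1,v_3$ and $g$ in the span of $v_2,v_4$. Then $e_1+e_3$ sends $f,g$ to $\delta f,\mu f$, and $e_2+e_4$ sends them to $\mu g,\delta g$. It follows that
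$$\omega f=(\mu^2-t)f+A^2\mu g,\qquad \omega g=-t^{-1}(A^{-2}\mu f+g).$$
Thus $\rho_3(\omega)$ is the sum of two $2\times2$ blocks, with determinant $1$ and traces $\frac12(3\pm\sqrt5)-s$. At $t=i$ its eigenvalues are $\lambda^{\pm1}$ and a conjugate pair on the unit circle. So the value $a_k$ of $\tr\rho_3(\omega^k)$ at $t=i$ is real, and
\begin{equation}\label{e4}
|a_k-\lambda^k-\lambda^{-k}|\leq2 .
\end{equation}

(1) The knots $W_k$ are homotopic to one another in a solid torus disjoint from the three axes, so the links $L_k$ are link-homotopic. Each axis has linking number $5$ with $W_k$, so all four components are odd. By (\ref{e2}) and (\ref{e3}), the bracket of $L_k$ is
$$-s^3\tr\rho_1(\omega^k)-s(t^2+t^{-2})^3\tr\rho_3(\omega^k)-(s^2-1)(t^3+t^{-3})^3 .$$
The first and last terms vanish to third order at $t=i$. Hence
$$|V_{L_k}'(i)|=16|a_k| .$$
By (\ref{e4}), for $k\geq2$ we have $a_k>0$ and $a_{k+1}-a_k\geq\lambda^k(\lambda-1)-\lambda^{-k}-4>0$. Now apply Theorem \ref{1.5}(1).

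(2) Conjugation by the half-twist of $B_5$ sends $\sigma_j$ to $\sigma_{5-j}$, and so sends $\omega$ to $\omega^{-1}$. Also $\det\rho_1(\omega)=1$, since $\omega$ has exponent sum zero. The characteristic polynomial of $\rho_1(\omega)$ therefore has the form
$$(z-1)(z^2-y_1z+1)(z^2-y_2z+1).$$
The closure of $\omega$ is the unknot. The closure of $\omega^2$ is the knot $8_{12}$, whose Jones polynomial is $s^4-2s^3+s-1$. The blocks found above give $\tr\rho_3(\omega)=3-2s$ and $\tr\rho_3(\omega^2)=2s^2-6s+3$. From (\ref{e2}) we obtain
$$\tr\rho_1(\omega)=s^2-3s+2,\qquad\tr\rho_1(\omega^2)=s^4-4s^3+5s^2-2s .$$
Hence $y_1,y_2$ are the roots of
$$y^2-(s^2-3s+1)y-(s^3-3s^2+2s+1)=0 .$$
With $T_k$ defined by $T_k(z+z^{-1})=z^k+z^{-k}$, formula (\ref{e2}) becomes
$$V_{W_k}=s^2+T_k(y_1)+T_k(y_2)+s\tr\rho_3(\omega^k).$$
At $s=0$ the roots are $y_1=2\cos\frac\pi5$ and $y_2=2\cos\frac{3\pi}5$, and $dy/ds=(2-3y)/(2y-1)$. Since $|dT_k/dy|\leq k/\sin\theta$ at $y=2\cos\theta$, the derivative of $T_k(y_1)+T_k(y_2)$ with respect to $s$ has modulus at most $(2.18+1.82)k=4k$. Consequently
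$$|V_{W_k}'(i)|\geq2(a_k-4k)\geq2(\lambda^k-2-4k).$$
As $V_O'(i)=0$, the claim follows from Theorem \ref{1.5}(2).
\end{proof}

\begin{remark}\label{2.2}
The knot $W_{31}$ has $124$ crossings. Either it is a counterexample to Nakanishi's conjecture, or untying it takes more than $5\cdot10^9$ moves. Since $W_k$ can be untied by $2k$ crossing changes, the cost in 4-moves of a single crossing change is not bounded by any polynomial in the size of the diagram.
\end{remark}

\section{Kawauchi's question in an arbitrary homotopy class}\label{s3}

We now show that the behavior found in Section 2 is not special to these examples, and that it persists when the Burnside group is held fixed.

\begin{theorem}\label{3.1}
Let $L$ be an oriented link, $K$ a component of $L$, and $d\geq1$. Let $\mathcal F_n$ be the set of links with a diagram of at most $n$ crossings which
\begin{enumerate}
\item[(a)] are obtained from $L$ by changing crossings of $K$ with itself,
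\item[(b)] have fourth Burnside group isomorphic to $B_L(4)$, and
\item[(c)] have the same Vassiliev invariants of order at most $d$ as $L$.
\end{enumerate}
There is $c>1$ such that the following hold for all sufficiently large $n$.
\begin{enumerate}
\item[(1)] If $K$ lies in a sublink $S\subseteq L$ which, as a link in its own right, has at least four odd components, then $\mathcal F_n$ meets at least $c^n$ different 4-move classes.
\item[(2)] For every $L$, there is $L^*\in\mathcal F_n$ with $d_4(L,L^*)\geq c^n$.
\end{enumerate}
\end{theorem}

We shall cut $K$ along a disk which meets it five times, and insert braids there. Lemma \ref{3.2} expresses the derivative of the bracket by a Burau trace, up to a small error. Lemma \ref{3.3} supplies the braids. The main difficulty is that the complementary tangle may act as zero in the Burau representation, and this is dealt with in Lemmas \ref{3.4} and \ref{3.5}.

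From now on $\T$ is the complex Temperley--Lieb algebra on five strands at $A=\zeta$, and $\rho:\T\to M_4(\C)$ is the specialization of $\rho_3$.

\begin{lemma}\label{3.2}
At $A=\zeta$, all eigenvalues of $\rho_1(\beta)$ and $\rho_5(\beta)$, $\beta\in B_5$, are roots of unity. For a fixed tangle diagram $X$ write
$$\br{\widehat{X\beta}}'=2\tr\rho(X\beta)+\varepsilon(\beta).$$
There is a polynomial $P$ such that, on braids of length at most $n$, the function $\varepsilon$ takes at most $P(n)$ values, each of modulus at most $P(n)$.
\end{lemma}

\begin{proof}
By the Leibniz rule,
$$R(\beta)=\begin{pmatrix}\rho_1(\beta)&\rho_1(\beta)'\\0&\rho_1(\beta)\end{pmatrix}\oplus
\begin{pmatrix}\rho_5(\beta)&\rho_5(\beta)'\\0&\rho_5(\beta)\end{pmatrix},\qquad A=\zeta,$$
is a 12-dimensional representation of $B_5$. By (\ref{e2}), $\varepsilon(\beta)$ is a linear function of $R(\beta)$, and $\tr R(\beta)=2\br{\widehat\beta}+4\rho_5(\beta)$. Since $\rho_5(\beta)$ is a power of $\zeta$, Theorem \ref{1.3} shows that $\tr R$ takes finitely many values.

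Put $R$ in block triangular form with irreducible diagonal blocks. The block diagonal parts form a group, which is finite by the following argument of Burnside. The group spans a semisimple algebra, on which the trace form is nondegenerate. An element is therefore determined by the traces of its products with finitely many fixed group elements, and there are finitely many possibilities for these traces. This proves the first assertion.

Write each $R(\sigma_j^{\pm1})$ as the sum of its block diagonal part and its strictly upper part, and expand a product of at most $n$ such matrices. Terms with $12$ or more strictly upper factors vanish. At most $(n+1)^{11}$ terms remain, and they belong to a finite set $F$ independent of $n$. So $R(\beta)$ has polynomially bounded entries and takes at most $((n+1)^{11}+1)^{|F|}$ values.
\end{proof}

At $A=\zeta$ we have, on two strands,
\begin{equation}\label{e5}
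\sigma^{\pm2}=\zeta^{\pm2}(1+\sqrt2\,e),\qquad(1+\sqrt2\,e)^2=1 .
\end{equation}
Define a symmetric bilinear form on $\C^4$ by $(v_j,v_j)=1$, $(v_j,v_{j+1})=-1/\sqrt2$, and $(v_j,v_l)=0$ for $|j-l|>1$. Its determinant is $-1/4$. The operator $r_j=1+\sqrt2\,\rho(e_j)$ is the reflection $v\mapsto v-2(v,v_j)v_j$. Let $G$ be the group generated by $r_1,\dots,r_4$. It is the hyperbolic Coxeter group $[4,4,4]$.

\begin{lemma}\label{3.3}
There is a group $H$ of pure 5-braids with the following properties.
\begin{enumerate}
\item[(1)] Inserting an element of $H$ into five parallel strands of a link, oriented in any way, changes neither the fourth Burnside group nor the Vassiliev invariants of order at most $d$.
\item[(2)] The group $\rho(H)$ is finitely generated, has exponential growth, spans $M_4(\C)$, and contains an element with an eigenvalue of modulus greater than $1$.
\end{enumerate}
\end{lemma}

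\begin{proof}
The group $B_L(4)$ is the group of exponent 4 generated by the arcs of a diagram, with one arc set equal to $1$ and with the core relation $z^*=yz^{-1}y$ at each crossing, where $y$ is the overpass and $z,z^*$ are the underpasses \cite{Wa,D-P}. Reading these relations along a braid defines an action of $B_5$ on the finite group $B(5,4)$. Inserting a braid which acts trivially does not change the group presented.

Let $\Gamma$ be generated by $\sigma_1^2,\dots,\sigma_4^2$, and let $\gamma_{d+1}\Gamma$ be the $(d+1)$st term of its lower central series. Let $H$ consist of the elements of $\gamma_{d+1}\Gamma$ which act trivially on $B(5,4)$. For $h\in H$, the element $h-1$ lies in the $(d+1)$st power of the augmentation ideal of $\Z\Gamma$. It is therefore a combination of resolutions of singular braids with $d+1$ double points, as in Stanford's theorem \cite{St}. This proves (1).

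By (\ref{e5}), $\rho(\gamma_{d+1}\Gamma)=\gamma_{d+1}G$. The quotient $G/\gamma_{d+1}G$ is nilpotent and generated by four involutions, hence finite. Since $H$ is normal in $\Gamma$ and has finite index in $\gamma_{d+1}\Gamma$, the group $\rho(H)$ is a normal subgroup of finite index in $G$. In particular it is finitely generated.

Consider the linearly independent unit vectors
$$u_1=v_2,\qquad u_2=r_1r_3v_2=v_2+\sqrt2\,v_1+\sqrt2\,v_3,\qquad u_3=v_4 .$$
The reflections $q_1,q_2,q_3$ in these vectors belong to $G$. We have $(u_1,u_2)=(u_2,u_3)=-1$ and $(u_1,u_3)=0$. So on the span of the $u_j$ they give the geometric representation of the Coxeter group $(\Z_2\times\Z_2)*\Z_2$, which is faithful \cite[5.4]{Hu}. Hence $G$, and with it $\rho(H)$, has exponential growth. On the plane spanned by $u_2$ and $u_1+u_3$, the element $q_1q_3q_2$ has trace $6$ and determinant $1$. It thus has the eigenvalue $3+2\sqrt2$, and a power of it lies in $\rho(H)$.

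Products of consecutive operators $\rho(e_j)$ give nonzero multiples of all the maps $v\mapsto(v,v_l)v_j$. As the form is nondegenerate, $G$ spans $M_4(\C)$. By Clifford's theorem, $\C^4$ is a direct sum of irreducible $\rho(H)$-modules of equal dimension. The operator $q_1q_2-1$ acts by
$$u_3\mapsto4u_1+2u_2\mapsto4(u_1+u_2)\mapsto0 .$$
So every nonzero power of $q_1q_2$ has a Jordan block of size at least $3$, and one such power lies in $\rho(H)$. The summands therefore have dimension at least $3$. Thus $\rho(H)$ is irreducible and spans $M_4(\C)$.
\end{proof}

Let $p\in\T$ be the Jones--Wenzl idempotent on the first three strands. It exists because $\delta^2\neq0,1$. It is $1$ plus a combination of nonempty words in $e_1,e_2$, and $e_jp=pe_j=0$ for $j=1,2$. Put
$$x=pe_4=e_4p .$$
Then $xp=x$. Also $\rho(x)\neq0$, because $xv_4=\delta v_4$.

\begin{lemma}\label{3.4}
The element $x$ is a linear combination, in $\T$, of elements of $H$.
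\end{lemma}

\begin{proof}
Let $I=\T x\T$. Since $p$ kills cups and caps, $I$ is spanned by the $16$ diagrams which have one cup at the top, one cap at the bottom, and $p$ on the three through strands. Its image $\rho(I)$ is a nonzero ideal of $M_4(\C)$. So $\rho$ maps $I$ isomorphically onto $M_4(\C)$, and $\T=I\oplus\ker\rho$ as a sum of ideals.

The ideal $I$ acts as zero in $\rho_5$. It also acts as zero in $\rho_1$: after $e_4$ is applied to a half-diagram with one through strand, two adjacent points among the first three are joined, and $p$ kills the result.

Choose $h\in H$ such that $\rho(h)$ has an eigenvalue $\nu$ with $|\nu|>1$. Let $\pi\in\T$ be the spectral idempotent of $h$ belonging to $\nu$. It is a polynomial in $h$, and $\rho(\pi)\neq0$. By Lemma \ref{3.2} it acts as zero in $\rho_1$ and $\rho_5$. Its component in $\ker\rho$ is then an idempotent acting as zero in all three standard representations. Such an element is nilpotent, hence zero. Thus $\pi\in I$.

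Let $\mathcal A\subseteq\T$ be the span of $H$. Then $\mathcal A\pi\mathcal A\subseteq\mathcal A\cap I$, and $\rho(\mathcal A\pi\mathcal A)=M_4(\C)$ by Lemma \ref{3.3}. Therefore $I\subseteq\mathcal A$.
\end{proof}

Color the component $K$ red and the other components blue. An {\it $H$-move} is the insertion of an element of $H$ into five parallel red strands. Choose a small disk which meets $K$ in five points and misses the other components. Cutting along it presents $L$ as the closure of a tangle $X_0$. This tangle consists of five red arcs and the blue link $N=L-K$, whose components we denote by $N_j$.

\begin{lemma}\label{3.5}
Some tangle $X$ obtained from $X_0$ by $H$-moves has $\rho(X)\neq0$.
\end{lemma}

\begin{proof}
We use {\it marked tangles}. These are tangles with red ends, in which closed red components are allowed, and in which three red strands pass through one box containing $p$. A marked tangle defines an element of $\T$, up to a nonzero factor depending on framings. For a tangle $Z$, marked or not, let $\Sp(Z)\subseteq\T$ be the span of all tangles obtained from $Z$ by isotopies and $H$-moves. We must show that $\rho(\Sp(X_0))\neq0$.

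\medskip\noindent
{\it Step 1. If marked tangles $Z$ and $Z^*$ differ by surgery on a band attached to red strands, then $\Sp(Z)=\Sp(Z^*)$. Moreover $\Sp(X_0x)\subseteq\Sp(X_0)$.}

The band may be twisted in any way, and no orientations are involved. Join the box to the band by an arc. A neighborhood $U$ of the box, the arc and the band is a ball. It can be parametrized so that $Z$ meets it in $p$, with two parallel strands alongside, and $Z^*$ meets it in $x=pe_4$.

An $H$-move is supported in an arbitrarily thin neighborhood of an arc crossing five strands. The ball $U$ can be shrunk, preserving $Z^*$, to a thin neighborhood of a 1-complex. By general position, any sequence of $H$-moves on $Z^*$ can therefore be carried out away from $U$, with $U$ transported by the intervening isotopies. The same sequence can then be applied to $Z$. Write $x=\sum c_hh$ as in Lemma \ref{3.4}. Inside $U$ we have
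$$x=xp=\sum c_h\,hp .$$
So the result of the moves on $Z^*$ is a combination of tangles obtained from $Z$ by the same moves and one further $H$-move. Hence $\Sp(Z^*)\subseteq\Sp(Z)$. Equality holds because the inverse of a band surgery is a band surgery. The second assertion is proved in the same way, with $U$ containing $x$ for $X_0x$ and the identity braid for $X_0$.

\medskip\noindent
{\it Step 2. For a marked tangle $Z$ with blue link $N$, let $\kappa_j(Z)\in\Z_2$ be the linking number modulo $2$ of $N_j$ with the closure of the red part. Then $\Sp(Z)$ depends only on $N$ and the numbers $\kappa_j(Z)$.}

The box has six legs, so the closed red part is a cycle modulo 2 and $\kappa_j$ is defined. By Step 1 it suffices to bring $Z$ to a normal form by red band surgeries.

Wherever a red strand passes under $N_j$, one surgery makes it pass over $N_j$ and leaves behind a small red meridian of $N_j$. Meridians slide along $N_j$. Two adjacent meridians can be banded into a split circle, which another band absorbs into a red strand. So we may assume that $N_j$ carries exactly $\kappa_j\in\{0,1\}$ meridians, and that the remaining red part lies in front of $N$, in a ball of its own.

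In that ball, three bands joining adjacent legs detach the box, together with three small planar loops. Each remaining crossing is removed by a half-twisted band. Planar bands then turn the resulting crossingless tangle into the identity braid. This is the required normal form.

\medskip\noindent
{\it Step 3. There is a marked tangle $Y$ with blue link $N$, with $\kappa_j(Y)=\lk(K,N_j)$ modulo $2$ for all $j$, and with $\rho(Y)\neq0$.}

Start with the red marked tangle $x$. For each $j$, add a blue ring around all five strands if $N_j$ is an odd component of $L$, and add a small split blue circle otherwise. Call the result $Y_0$. Its blue link is trivial. By (\ref{e3}) each ring acts in $\rho$ as $2$, and each split circle acts as $\delta$. So $\rho(Y_0)\neq0$.

By (\ref{e3}), a ring around two strands has coefficient $-(\zeta^6+\zeta^{-6})=\sqrt2$ at the identity tangle, and it multiplies $e$ by $\delta$. It therefore equals $\sqrt2(1+\sqrt2\,e)$. By (\ref{e5}), a full twist $\sigma^{\pm2}$ together with a ring around it is a nonzero multiple of the identity tangle.

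Now change the trivial blue link into $N$ by isotopies and crossing changes. Each crossing change is the insertion of $\sigma^{\pm2}$ in a small ball missing the red part. Accompany it by a red ring around the two strands. Each such operation multiplies the element of $\T$ by a nonzero scalar, so the final tangle $Y$ has $\rho(Y)\neq0$. Each operation also preserves, for every $j$, the quantity
$$\kappa_j+\sum_{l\neq j}\lk(N_j,N_l)\pmod2 ,$$
computed for the current blue link. Indeed, an operation on one blue component changes no term, and an operation on two components changes two terms for each of them. For $Y_0$ this quantity is, by construction, the parity of $N_j$ in $L$. Hence $\kappa_j(Y)=\lk(K,N_j)$ modulo 2.

\medskip
Finally, $\kappa_j(X_0x)=\lk(K,N_j)$ modulo 2, because the closed red part of $X_0x$ differs from $K$ only inside a ball disjoint from $N$. The three steps give
$$Y\in\Sp(Y)=\Sp(X_0x)\subseteq\Sp(X_0).$$
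\end{proof}

\begin{proof}[Proof of Theorem \ref{3.1}]
For part (2) put $S=L$. Apply Lemma \ref{3.5} to $S$, obtaining a tangle $X$ with $M=\rho(X)\neq0$. By general position the disk and the $H$-moves miss the components of $L-S$. So $X$ is part of a tangle $X^+$ whose closure is obtained from $L$ by $H$-moves. Fix diagrams of both tangles.

For $\beta\in H$, let $L(\beta)$ be the closure of $X^+\beta$, and let $S(\beta)\subseteq L(\beta)$ be the closure of $X\beta$. A pure braid can be undone by crossing changes, so $L(\beta)$ satisfies (a). It satisfies (b) and (c) by Lemma \ref{3.3}(1). Its number of crossings is at most a constant plus the length of $\beta$.

Since $M\neq0$ and $\rho(H)$ spans $M_4(\C)$, the matrices $\rho(\eta)M\rho(\alpha)$ with $\alpha,\eta\in H$ span $M_4(\C)$. We can therefore fix $16$ pairs $(\alpha_l,\eta_l)$ such that the functionals
$$\phi_l(Q)=\tr\bigl(M\rho(\alpha_l)\,Q\,\rho(\eta_l)\bigr),\qquad l=1,\dots,16,$$
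are coordinates on $M_4(\C)$. Note that $\phi_l(\rho(h))=\tr\rho(X\alpha_lh\eta_l)$.

(1) Choose finitely many elements of $H$ whose images generate $\rho(H)$. By exponential growth there is $c_1>1$ such that, for large $k$, the words of length at most $k$ in these elements have at least $c_1^k$ different images. One of the $16$ coordinates takes at least $c_1^{k/16}$ values on these images. So there is a constant $C$ such that $\tr\rho(X\beta)$ takes at least $c_1^{k/16}$ values on the braids $\beta\in H$ of length at most $Ck$. By Lemma \ref{3.2}, the number $\br{\widehat{X\beta}}'$ takes at least $c_1^{k/16}/P(Ck)$ values on them.

The link $S(\beta)$ has the linking numbers of $S$, so it has at least four odd components and its bracket vanishes at $\zeta$. As $\zeta^{16}=1$, it follows that
$$J(S(\beta))^4=\bigl(\br{\widehat{X\beta}}'\bigr)^{16}.$$
A 4-move on a link induces a 4-move or an isotopy on each sublink. If $L$ has $m$ components, Theorem \ref{1.5}(1) therefore shows that a single 4-move class accounts for at most $2^m$ values of $J(S(\beta))$, even when the order and orientations of the components are forgotten. So our links $L(\beta)$ lie in at least
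$$\frac{c_1^{k/16}}{16\cdot2^m\,P(Ck)}$$
classes. Taking $k$ to be the integer part of a small fixed multiple of $n$ proves (1).

(2) Choose $h\in H$ such that $\rho(h)$ has an eigenvalue $\nu$ with $|\nu|>1$. There is $c_2>0$ such that, for every $k$, some $l$ satisfies $|\phi_l(\rho(h^k))|\geq c_2|\nu|^k$. Put $\beta=\alpha_lh^k\eta_l$, a braid of length $O(k)$. The writhe of $\widehat{X\beta}$ is $O(k)$, and its bracket at $\zeta$ is bounded by Theorem \ref{1.3}. So Lemma \ref{3.2} shows that $|V_{L(\beta)}'(i)|$ is at least $2c_2|\nu|^k$ minus a polynomial in $k$. Theorem \ref{1.5}(2) completes the proof.
\end{proof}

\begin{remark}\label{3.6}
The hypothesis of Theorem \ref{3.1}(1) is the typical case. If the linking numbers modulo $2$ of an $m$-component link are chosen at random, the set of odd components is uniformly distributed among the subsets of even size. So the hypothesis holds, with $S=L$, with probability $1-\bigl(1+\binom m2\bigr)/2^{m-1}$.
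\end{remark}

\section{Limitations of the invariant}\label{s4}

If $L$ has exactly two odd components, then $J$ can be changed only by a 4-move between these two. The proof of Theorem \ref{3.1}(1) still gives exponentially many classes with respect to all other 4-moves. For example, the links homotopic to the Hopf link form infinitely many classes under 4-moves performed within single components. This does not answer Kawauchi's question for two components, which allows every 4-move.

For knots, the derivative bounds the number of moves from below, but it cannot show that no sequence of moves exists.

\begin{theorem}\label{4.1}
For every knot $K$ there is a knot $K_0$ which can be untied by 4-moves and satisfies $V_{K_0}(i)=V_K(i)$ and $V_{K_0}'(i)=V_K'(i)$.
\end{theorem}

\begin{proof}
The number $\varphi(K)=iV_K'(i)/V_K(i)$ is additive under connected sum. By \cite{Jo} we can write $V_K=1-(1-t)(1-t^3)Q$ with $Q\in\Z[t^{\pm1}]$. Since $V_K(i)=1-2Q(i)=\pm1$, we have $Q(i)\in\{0,1\}$. The real part of $iQ'(i)$ is even, and its imaginary part is congruent modulo 2 to that of $Q(i)$, which is zero. Hence
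$$iV_K'(i)=-2iQ'(i)-(4+2i)Q(i)\equiv2i\,Q(i)\pmod{4\Z[i]} .$$
Thus $\varphi(K)$ lies in $4\Z+2i\Z$, and it determines $V_K(i)$.

The knots $3_1$, $5_1$ and their mirror images give the four values $\varphi=\pm4\pm2i$, and the figure-eight knot gives $\varphi=2i$. Sums of these five numbers exhaust $4\Z+2i\Z$. Each of the five knots can be untied by at most two 4-moves, so a connected sum of them serves as $K_0$.
\end{proof}

\section{Conclusion}\label{s5}

The analogue of Sanov's theorem for links is false. From four components on, links modulo 4-moves grow exponentially with the crossing number. No link with at least four odd components is determined up to 4-moves, even up to finitely many possibilities, by its link-homotopy class, its fourth Burnside group and its Vassiliev invariants of bounded order.

It remains to decide whether a link-homotopy class can meet infinitely many 4-move classes when no sublink has four odd components. This includes all links with at most three components and all homotopically trivial links. For Nakanishi's conjecture, the knots $W_k$ are a natural test: any proof of the conjecture must spend exponentially many moves on them.

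\end{document}
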